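\documentclass[reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Pon{{\rm P}_{\rm I}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bp{\mathbf p}
\newcommand\bP{\mathbf P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The quicksilver solution for $|q|=1$]{The Quicksilver Solution of a $q$-difference\\ first Painlev\'e equation for $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-difference first Painlev\'e equation has a power series solution that vanishes at $\xi=\infty$, the quicksilver series. It diverges when $|q|>1$, and is known to converge for $|\xi|^3>256/27$ when $|q|=1$. We find the maximal domain of its sum for every $q$ on the unit circle that is not a root of unity. The solution is always single-valued and meromorphic in $|\xi|>1$, with no Diophantine condition on $q$. Writing $q^3=e^{2\pi i\alpha}$, we show that $|\xi|=1$ is a natural boundary unless $\alpha$ is noble, that is, unless its continued fraction ends in a sequence of ones. For noble $\alpha$ the solution is meromorphic in the whole punctured plane and is given by an explicit Fredholm determinant. At the golden mean all its poles lie on three rays. The main tool is a first integral built from the Lyapunov exponent of a Lax matrix.
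\end{abstract}

\maketitle

\section{Introduction}
We study the solution of the $q$-difference first Painlev\'e equation
\begin{equation}\label{eq:qp1}
q\Pon:\quad w(q\xi)\,w(\xi/q)=\frac{1}{w(\xi)}-\frac{1}{\xi\,w(\xi)^2}
\end{equation}
that vanishes at infinity, in the case $|q|=1$. Its expansion is the \emph{quicksilver series}
\begin{equation}\label{eq:series}
w(\xi)=\frac1\xi+\frac1{\xi^4}+\frac{q^3+2+q^{-3}}{\xi^7}+\cdots .
\end{equation}
Our aim is to determine how far the sum of this series can be continued.

Equation \eqref{eq:qp1} goes back to Ramani and Grammaticos \cite{rg}. It has surface type $A_7^{(1)}$ in Sakai's classification \cite{sakai}, and the transcendence of its solutions was studied by Nishioka \cite{nishioka}. For $|q|>1$, Joshi \cite{joshi} estimated the coefficients of the divergent series \eqref{eq:series} and constructed true solutions asymptotic to it along $q$-spirals. She called them quicksilver solutions and compared them with Boutroux's tronqu\'ee solutions of $\Pon$ \cite{boutroux}. Their Stokes phenomenon has since been analysed as $q\to1$ \cite{jll} and for fixed $q$ \cite{jod}, and Holroyd \cite{holroyd} has constructed local families of the same kind for $q{\rm P}_{\rm II}$. These works concern $|q|\ne1$.

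The closest earlier result for $|q|=1$ is due to Ohyama \cite{ohyama}. He showed that the series then converges near infinity, and that its sum is algebraic when $q$ is a root of unity. A majorant gives convergence for $|\xi|^3>256/27$; see also \cite[Appendix A]{jod}. This bound is attained at $q=1$, where the solution has branch points at $\xi^3=256/27$. To our knowledge, continuation beyond this region has not been determined for any $q$ on the unit circle other than roots of unity. The difficulty is that $\xi\mapsto q\xi$ now preserves every circle about the origin. The equation cannot be used to carry a solution from large $|\xi|$ to small $|\xi|$, and expansions of the associated tau function contain the small divisors $1-q^{3n}$.

The answer turns out to depend on arithmetic, but not through these small divisors. Call a real number $\alpha$ \emph{noble} if
\begin{equation}\label{eq:noble}
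c\,\alpha^2+c'\alpha+c''=0\quad\text{for some integers with}\quad c'^{\,2}-4\,c\,c''=5 .
\end{equation}
Since the discriminant $5$ has class number one, these are the numbers whose continued fraction ends in $1,1,1,\ldots$. They form a countable dense set, invariant under $\alpha\mapsto\alpha+1$ and $\alpha\mapsto-\alpha$.

\begin{thm}\label{main}
Let $q^3=e^{2\pi i\alpha}$, where $\alpha$ is real and irrational, and let $w$ be the sum of the series \eqref{eq:series}.
\begin{enumerate}
\item[(i)] The function $w$ continues to a single-valued meromorphic function in $|\xi|>1$.
\item[(ii)] If $\alpha$ is not noble, then $w$ has no meromorphic continuation across any point of the circle $|\xi|=1$.
\item[(iii)] If $\alpha$ is noble, then $w$ continues to a meromorphic function in $\xi\ne0$, with an essential singularity at $\xi=0$. It is given by
\[
w(\xi)=\frac{Z(q^3\xi^{-3})\,Z(q^{-3}\xi^{-3})}{\xi\,Z(\xi^{-3})^2},
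\]
where $Z$ is the entire function \eqref{eq:Z}.
\item[(iv)] If $\alpha=(3-\sqrt5)/2$, then $w$ has infinitely many poles, and all of them lie on the three rays $\xi^3>0$.
\end{enumerate}
\end{thm}

Thus the local existence results are replaced, for $|q|=1$, by a description of the maximal domain. An analogue of (i) and (ii) is known for the Rogers--Ramanujan continued fraction, for almost every $q$ on the unit circle \cite{lubinsky}. That function is governed by a linear $q$-difference equation.

Our proof starts from a Lax pair. When $q$ is a root of unity, Joshi and Roffelsen \cite{jr} obtained a first integral of $q\Pon$ from the trace of a finite product of Lax matrices. For irrational $\alpha$ we use the Lyapunov exponent of the infinite product instead. Avila's global theory of quasiperiodic cocycles \cite{avila}, in the form given by Avila, Jitomirskaya and Sadel \cite{ajs}, shows that this yields a continuous first integral, which is pluriharmonic on a large open set. The quicksilver solution traces out a curve of critical points of this integral, and that is what allows us to continue it. If the solution exists beyond the unit circle, the second Lax matrix has an exponent whose slope is constrained by winding numbers, as in the gap labelling theorem of Johnson and Moser \cite{jm}. These constraints force $\alpha$ to be noble.

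For the converse we construct a Fredholm determinant. Spectral determinants were proposed as $q$-Painlev\'e tau functions by Bonelli, Grassi and Tanzini \cite{bgt}. At the golden mean, our operator is the density matrix of the mass-deformed ABJM model at level one, for which bilinear relations were conjectured by Nosaka \cite{nosaka1,nosaka2}. We prove the relation that we need directly, for every noble $\alpha$, from the Hirota--Miwa equation \cite{miwa}.

The paper is arranged as follows. Elementary properties of the solution are collected in \S\ref{sec:vanishing}, and the first integral is constructed in \S\ref{sec:integral}. Part (i) of Theorem \ref{main} is proved in \S\ref{sec:upto} and the other parts in \S\ref{sec:beyond}. A short conclusion follows in \S\ref{sec:conclusion}. The longer proofs of the lemmas are given in the appendices.

\subsection{Notation}
Throughout, $Q=q^3=e^{2\pi i\alpha}$ with $\alpha$ irrational, and $x=\xi^{-3}$. We write $x_n=Q^nx$ and $f_n=f(x_n)$ for the shifts of a function $f$ of $x$. The spectral variable is $z$, and we put $X=\log|x|$, $\zeta=\log|z|$ and $\zeta^+=\max\{\zeta,0\}$. The mean over a circle centred at the origin is denoted by $\langle\,\cdot\,\rangle$. A function \emph{continues across} a boundary point if it extends meromorphically to a disc centred there.

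\subsection{Two Other Forms of $q\Pon$}
The substitution $w(\xi)=u(x)/\xi$ turns \eqref{eq:qp1} into
\begin{equation}\label{eq:u}
u_n-1=x_n\,u_{n+1}\,u_n^2\,u_{n-1}.
\end{equation}
This equation is unchanged by $Q\mapsto1/Q$. Moreover, $u=Z_1Z_{-1}/Z_0^2$ solves \eqref{eq:u} whenever $Z\not\equiv0$ solves the bilinear equation
\begin{equation}\label{eq:bilinear}
Z_1\,Z_{-1}-Z_0^2=x\,Z_2\,Z_{-2}.
\end{equation}

\section{The Vanishing Solution}\label{sec:vanishing}
In this section we recall why the series converges and record two facts about its singularities. The latter are proved in Appendix \ref{app:vanishing}.

\subsection{Convergence}
The following lemma is known \cite{ohyama,jod}.

\begin{lemma}\label{lem:conv}
Equation \eqref{eq:u} has a unique formal power series solution $u=\sum_{j\ge0}d_jx^j$. It begins $u=1+x+\cdots$ and converges for $|x|<27/256$.
\end{lemma}
\begin{proof}
Comparing coefficients gives $d_0=1$ and
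\[
d_{j+1}=\sum_{j_1+j_2+j_3+j_4=j}Q^{\,j_1-j_4}\,d_{j_1}d_{j_2}d_{j_3}d_{j_4}.
\]
Hence $|d_j|\le\frac1{3j+1}\binom{4j}{j}$, the coefficient of $x^j$ in the solution of $u=1+xu^4$.
\end{proof}

From now on $u$ denotes this solution, and $R\in[27/256,\infty]$ is the radius of the largest disc about the origin to which it extends meromorphically. We shall show that $R=\infty$ for noble $\alpha$ and $R=1$ otherwise. The function
\begin{equation}\label{eq:theta}
\vartheta(x)=\frac{u(x)}{u(x)-1}-2
\end{equation}
is the coefficient in the linearisation of \eqref{eq:u}: logarithmic variations $\delta_n$ of $u_n$ satisfy
\begin{equation}\label{eq:lin}
\delta_{n+1}+\delta_{n-1}=\vartheta(x_n)\,\delta_n .
\end{equation}
Note that $\vartheta$ has a simple pole at $x=0$.

\subsection{Singularities}
The first fact is a consequence of singularity confinement.

\begin{lemma}\label{lem:mean}
On every circle $|x|=r<R$ we have $\langle\log|u|\rangle=0$.
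\end{lemma}

The second shows that there can be no isolated obstruction to continuation.

\begin{lemma}\label{lem:boundary}
If $R<\infty$, then $u$ does not continue across any point of the circle $|x|=R$.
\end{lemma}

\section{A First Integral}\label{sec:integral}

\subsection{The Lax Pair}
Let $\bp=(x,a,b)\in\C\times(\C^*)^2$, where $a$ and $b$ stand for two consecutive values of a solution. For $x\ne0$ and $b\ne1$, Equation \eqref{eq:u} is the map
\[
T\bp=(Qx,\,b,\,b'),\qquad b'=\frac{b-1}{Qx\,a\,b^2}.
\]
Lax pairs for $q\Pon$ are known \cite{murata}; the following version is convenient here. With $\gamma=(b-1)/(ab)$, define
\[
B(z;\bp)=\begin{pmatrix}1&-\gamma z\\1&0\end{pmatrix},\qquad
C(z;\bp)=\begin{pmatrix}1-z/b&-\gamma z\\1&-z/a\end{pmatrix},
\]
and
\begin{equation}\label{eq:A}
A(z;\bp)=\begin{pmatrix}1&-Qxab\,z\\1&0\end{pmatrix}C(z;\bp)
=\begin{pmatrix}1-z/b-Qxab\,z&-\gamma z+Qxb\,z^2\\1-z/b&-\gamma z\end{pmatrix}.
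\end{equation}

\begin{lemma}\label{lem:lax}
We have $\det A(z;\bp)=Qx\,z^2(z-1)$. If $x\ne0$ and $b\ne1$, then
\begin{equation}\label{eq:lax}
A(z;T\bp)\,B(z;\bp)=B(Qz;\bp)\,A(z;\bp).
\end{equation}
\end{lemma}
\begin{proof}
The determinant follows from $\det C=z(z-1)/(ab)$. Since $Qx\,bb'=\gamma$, we have $A(z;T\bp)=B(Qz;\bp)\,C(z;T\bp)$. It remains to check that $C(z;T\bp)\,B(z;\bp)=A(z;\bp)$. The second rows agree. The first rows agree because $\gamma/b'=Qxb$ and
\[
\frac1{b'}+\frac{b'-1}{bb'}=\frac1b+\frac{b-1}{bb'}=\frac1b+Qxab .\qedhere
\]
\end{proof}

\subsection{Lyapunov Exponents}
Let $\mathcal A(z)$ be a $2\times2$ matrix function, not necessarily invertible, that is holomorphic near the circle $|z|=e^\zeta$. Put $\mathcal A^{(n)}(z)=\mathcal A(Q^{n-1}z)\cdots\mathcal A(Qz)\mathcal A(z)$. The Lyapunov exponent on this circle is
\[
L(\zeta)=\lim_{n\to\infty}\frac1n\bigl\langle\log\|\mathcal A^{(n)}\|\bigr\rangle ,
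\]
and it satisfies $2L\ge\langle\log|\det\mathcal A|\rangle$. We say that $\mathcal A$ is \emph{dominated} on the circle if there is a continuous splitting $\C^2=E(z)\oplus E^-(z)$ into lines, with $\mathcal A(z)E(z)=E(Qz)$ and $\mathcal A(z)E^-(z)\subset E^-(Qz)$, such that for some $n$
\[
\bigl\|\mathcal A^{(n)}(z)|_{E(z)}\bigr\|>\bigl\|\mathcal A^{(n)}(z)|_{E^-(z)}\bigr\|\quad\text{for all }z\text{ on the circle}.
\]
The \emph{dominant line} $E$ is then unique. We use the following results, which hold for every irrational $\alpha$.

\begin{thm}[{\cite[Theorems 1.2, 1.3 and 1.5]{ajs}}]\label{thm:ajs}\leavevmode
\begin{enumerate}
\item[(a)] The exponent $L$ is continuous with respect to uniform convergence of $\mathcal A$ on a neighbourhood of the circle.
\item[(b)] The function $L(\zeta)$ is convex. If it is finite, it is piecewise affine with isolated break points.
\item[(c)] If $L$ is affine near $\zeta$ and $2L(\zeta)>\langle\log|\det\mathcal A|\rangle$, then $\mathcal A$ is dominated on $|z|=e^\zeta$.
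\end{enumerate}
\end{thm}

We also need the standard consequences of the cone criterion for domination \cite[\S3]{ajs}. Domination is an open condition, and $E$ varies continuously with $\mathcal A$. The line $E(z)$ is a locally uniform limit of lines $\mathcal A^{(n)}(Q^{-n}z)\,v_n$, with constant vectors $v_n$ chosen in an invariant cone field. It is therefore holomorphic in $z$, jointly with any parameters on which $\mathcal A$ depends holomorphically.

Holomorphic line bundles are trivial over the product of an annulus and a convex domain, since this is a Stein manifold with $H^2(\,\cdot\,,\Z)=0$. Over such a product $E$ has a nowhere vanishing holomorphic section $f$, and
\begin{equation}\label{eq:multiplier}
\mathcal A(z)f(z)=\lambda(z)f(Qz),\qquad L=\langle\log|\lambda|\rangle ,
\end{equation}
where $\lambda$ is holomorphic and has no zeros. Consequently, wherever $\mathcal A$ is dominated, $L$ has integer slope in $\zeta$ and is pluriharmonic in the parameters.

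\subsection{The Integral}
Let $L(\zeta;\bp)$ be the exponent of the matrix \eqref{eq:A}. It is determined by a single number, as the next lemma shows. The proof is in Appendix \ref{app:integral}.

\begin{lemma}\label{lem:h}
There is a continuous function $h:(\C^*)^3\to\R$, with $h\ge\max\{X/3,X/2\}$, such that
\begin{equation}\label{eq:L}
L(\zeta;\bp)=\max\Bigl\{0,\ \zeta+h(\bp),\ \tfrac12(X+3\zeta)\Bigr\}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item If $b\ne1$, then $h(T\bp)=h(\bp)$.
\item The matrix $A(\,\cdot\,;\bp)$ is dominated for $\zeta<-h$.
\item On the open set $\Omega=\{\bp:\ h>\max\{X/3,X/2\}\}$ the function $h$ is pluriharmonic, and $A(\,\cdot\,;\bp)$ is dominated for $-h<\zeta<2h-X$.
\item If $x$ tends to a non-zero limit while $|a|=|b|$ tends to $0$ or $\infty$, then $h\to+\infty$.
\end{enumerate}
\end{lemma}

The complex derivatives $\partial_ah$ and $\partial_bh$ are holomorphic on $\Omega$, and so is the Hessian
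\[
\Delta=\partial_a^2h\;\partial_b^2h-(\partial_a\partial_bh)^2 .
\]

\section{Continuation up to the Unit Circle}\label{sec:upto}
The solution $u$ defines the curve
\[
\bP(x)=\bigl(x,\,u(x),\,u(Qx)\bigr),\qquad\text{with}\quad T\bP(x)=\bP(Qx).
\]
Near $x=0$, the instability expressed by the pole of $\vartheta$ forces this curve to consist of critical points of $h$. The following lemma is proved in Appendix \ref{app:integral}.

\begin{lemma}\label{lem:critical}
For all sufficiently small $x\ne0$ we have $\bP(x)\in\Omega$, and at $\bP(x)$
\[
h=\partial_ah=\partial_bh=0,\qquad\Delta\ne0 .
\]
\end{lemma}

\begin{prop}\label{prop:R1}
For every irrational $\alpha$ we have $R\ge1$.
\end{prop}
\begin{proof}
Suppose that $R<1$. Let $D$ be the set of $x$ with $0<|x|<R$ at which $u(x)$ and $u(Qx)$ are finite and non-zero. It is open and connected. Since $X<0$ on $D$, any point $\bP(x)$ at which $h$ vanishes lies in $\Omega$. So the continuous function $h\circ\bP$ is harmonic near each of its zeros, and the interior of its zero set is closed in $D$. This interior is non-empty by Lemma \ref{lem:critical}. Hence $h\circ\bP\equiv0$ and $\bP(D)\subset\Omega$. By the identity theorem, $\bP(D)$ lies in the analytic set
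\[
V=\{\bp\in\Omega:\ \partial_ah=\partial_bh=0\},
\]
and the zeros of $\Delta\circ\bP$ are isolated.

Let $V'$ be the closure of $V\setminus\{\Delta=0\}$ in $\Omega$. It is the union of those irreducible components of $V$ on which $\Delta\not\equiv0$, and it contains $\bP(D)$. By the implicit function theorem, each of these components is a curve on which $x$ is not constant.

We next find a point of $V'$ above the circle $|x|=R$. Take radii $r_j\uparrow R$ such that $u$ has no zeros or poles on $|x|=r_j$. The function $\log|u(Qx)/u(x)|$ has mean zero on this circle, so there is a point $x^{(j)}$ on it with $|u(x^{(j)})|=|u(Qx^{(j)})|$. As $h(\bP(x^{(j)}))=0$, Lemma \ref{lem:h}(4) shows that a subsequence of $\bP(x^{(j)})$ converges to a point $\bp_*=(x_*,a_*,b_*)\in(\C^*)^3$. We have $h(\bp_*)=0$ and $|x_*|=R<1$. Therefore $\bp_*\in\Omega$, and so $\bp_*\in V'$.

The point $\bp_*$ is isolated in $V'\cap\{x=x_*\}$. Hence there are a disc $U$ centred at $x_*$ and a neighbourhood $N$ of $(a_*,b_*)$ such that $V'\cap(U\times N)\to U$ is a finite covering, branched at most over $x_*$. Over the convex set $U\cap\{|x|<R\}$ it splits into graphs of holomorphic maps. For large $j$, one of these graphs coincides with the curve $\bP$ near $x^{(j)}$, and hence over all of $U\cap\{|x|<R\}$. That graph continues across every point of $U\cap\{|x|=R\}$ other than $x_*$. This contradicts Lemma \ref{lem:boundary}.
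\end{proof}

This proves Theorem \ref{main}(i).

\begin{remark}
The irrationality of $\alpha$ is essential. At $\alpha=0$ we have $R=27/256$, although $R\ge1$ for irrational $\alpha$ arbitrarily close to $0$. The argument stops at $|x|=1$ because the level set $h=0$ leaves $\Omega$ there.
\end{remark}

\section{Continuation beyond the Unit Circle}\label{sec:beyond}
Put
\[
\kappa=\tfrac12(3-\sqrt5),\qquad\text{so that}\quad\kappa+\kappa^{-1}=3,\quad 0<\kappa<\tfrac12 .
\]
The lemmas of this section are proved in Appendix \ref{app:beyond}.

\subsection{The Obstruction}\label{sec:obstruction}
Suppose that $R>1$. Choose $0<X_1<X_2<\log R$ such that $u$ has no zeros or poles in the annulus $W=\{X_1<X<X_2\}$. By \eqref{eq:u}, it does not take the value $1$ there either. For $x\in W$, write $A(z,x)$ and $B(z,x)$ for the Lax matrices at $\bP(x)$, so that
\begin{equation}\label{eq:laxW}
A(z,Qx)\,B(z,x)=B(Qz,x)\,A(z,x).
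\end{equation}
The function $h\circ\bP$ is continuous on $W$ and invariant under an irrational rotation. It therefore depends only on $X$, and we denote it by $h(X)$.

Where $A(\,\cdot\,,x)$ is dominated, let $E(z,x)$ be its dominant line. Since $B(z,x)$ is invertible for $z\ne0$, Equation \eqref{eq:laxW} gives $B(z,x)E(z,x)=E(z,Qx)$. Define
\[
M(z,X)=\Bigl\langle\log\bigl\|B(z,x)|_{E(z,x)}\bigr\|\Bigr\rangle_{|x|=e^X}.
\]
We compute the slope of $M$ in $\zeta$ in two ways. The first uses convexity.

\begin{lemma}\label{lem:slope}
Let $X_1<X<X_2$ and $h=h(X)$. Then $h\ge X$, and there is a number $\sigma=\sigma(X)\in(0,\frac12]$ such that $M(z,X)=\sigma\zeta+X$ for $-h<\zeta<2h-X$. Moreover,
\[
h=X/\sigma,\qquad \sigma+\sigma^{-1}\le3 .
\]
\end{lemma}

The second uses winding numbers.

\begin{lemma}\label{lem:winding}
There are integers $c$, $m$ and real numbers $k$, $k_0$ such that, for $X_1<X<X_2$,
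\[
\sigma(X)=m-c\alpha,\qquad h(X)=kX+k_0,\qquad k-c\alpha\in\Z,\qquad(k-m)\,\alpha\in\Z .
\]
\end{lemma}

\begin{prop}\label{prop:necessary}
If $R>1$, then $\alpha$ is noble.
\end{prop}
\begin{proof}
By the two lemmas, $\sigma$ is constant and $k=1/\sigma$. Hence $\sigma+\sigma^{-1}=m+(k-c\alpha)$ is an integer. It lies between $5/2$ and $3$, so it equals $3$ and $\sigma=\kappa$. Then $k=3-\kappa=3-m+c\alpha$, and the last assertion of Lemma \ref{lem:winding} reads
\[
c\,\alpha^2+(3-2m)\,\alpha\in\Z .
\]
Here $c\ne0$, because $\kappa$ is irrational. The discriminant of the resulting quadratic equation for $\alpha$ is $(2c\alpha+3-2m)^2=(3-2\kappa)^2=5$.
\end{proof}

If $\alpha$ is not noble, Propositions \ref{prop:R1} and \ref{prop:necessary} give $R=1$. Theorem \ref{main}(ii) now follows from Lemma \ref{lem:boundary}.

\subsection{Noble Numbers}\label{sec:noble}
Suppose that $\alpha$ satisfies \eqref{eq:noble} with $c\ge1$. Replacing $\alpha$ by $-\alpha$ does not change $u$, so we may assume that $2c\alpha+c'=-\sqrt5$. The integer $c'$ is odd. Writing $c'=2m-3$, we obtain
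\begin{equation}\label{eq:cm}
\alpha=\frac{\kappa-m}{c},\qquad m^2-3m+1=c\,c''.
\end{equation}
In particular $c$ is odd. Let $\omega=e^{2\pi i/c}$, and let $\Gamma$ be the union of the $c$ open rays $\omega^j\R_{>0}$, oriented outwards. Neither $-1$ nor $Q^{\pm1}$ lies on $\Gamma$. Define $\chi$ on $\C^*$ by
\[
\chi\bigl(\omega^j\,re^{i\phi}\bigr)=\omega^{jm}\,r^\kappa e^{i\kappa\phi},\qquad r>0,\quad 0\le\phi<2\pi/c .
\]
This function is holomorphic off $\Gamma$. We have $Q=\omega^{-m}e^{2\pi i\kappa/c}$ and $Q^{-1}=\omega^{m-1}e^{2\pi i(1-\kappa)/c}$. Also, $\kappa^2=3\kappa-1$ and \eqref{eq:cm} give $(\kappa^2-m^2)/c=3\alpha-c''$. It follows that
\begin{equation}\label{eq:chi}
\chi(1+i0)=1,\qquad\chi(1-i0)=Q,\qquad\chi(Q)=Q^3,\qquad\chi(Q^{-1})=Q^{-2}.
\end{equation}
The last two values are where nobility is used.

The kernel $K(y,y')=(1-Q)\,y/(y-Qy')$ is bounded on $\Gamma\times\Gamma$. For a continuous function $g\in L^1(\Gamma,|dy/y|)$, consider the Fredholm series
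\begin{equation}\label{eq:tau}
\tau[g]=\sum_{N=0}^\infty\frac1{N!}\int_{\Gamma^N}\det\bigl[K(y_j,y_l)\bigr]_{j,l=1}^N\prod_{j=1}^Ng(y_j)\,\frac{dy_j}{y_j}.
\end{equation}
By Hadamard's inequality it converges uniformly on bounded subsets of $L^1$, so $\tau[xg]$ is entire in $x$. Cauchy's determinant formula gives
\begin{equation}\label{eq:cauchy}
\det\bigl[K(y_j,y_l)\bigr]=\prod_{j<l}\Pi(y_j,y_l),\qquad\Pi(y,y')=\frac{(y-y')^2}{(y-Qy')(y-y'/Q)}.
\end{equation}
Set
\[
G_t(y)=\epsilon\,\frac{t\,\chi(y)}{y-t},\qquad\epsilon=\frac{Q}{2\pi i\,(1-Q)}.
\]
Since $0<\kappa<1$, the function $G_t$ is integrable for $t\in\C^*\setminus\Gamma$. We define $Z(x)=\tau[x\,G_{-1}/\chi(-1)]$, that is,
\begin{equation}\label{eq:Z}
Z(x)=\sum_{N=0}^\infty\frac1{N!}\Bigl(\frac{-Qx}{2\pi i\,\chi(-1)}\Bigr)^{N}\int_{\Gamma^N}\det\Bigl[\frac1{y_j-Qy_l}\Bigr]_{j,l=1}^N\prod_{j=1}^N\frac{\chi(y_j)\,dy_j}{1+y_j}.
\end{equation}

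\begin{lemma}\label{lem:jump}
For every $t\in\C^*\setminus\Gamma$ we have $\tau[xG_t]=Z(\chi(t)\,x)$. Moreover,
\begin{equation}\label{eq:jump}
Z(x)-Z(Qx)=\frac{Qx}{1-Q}\,Y(x),\qquad\text{where}\quad Y(x)=\tau\bigl[x\,G_1\,\Pi(\,\cdot\,,1)\bigr].
\end{equation}
\end{lemma}

The next lemma is the classical Hirota--Miwa equation for soliton tau functions \cite{miwa}. We include a proof for completeness.

\begin{lemma}\label{lem:hm}
For $t\in\C\setminus Q\Gamma$ put $e_t(y)=(y-t)/(Qy-t)$. For any three distinct such points $t_1,t_2,t_3$,
\[
\sum_{\rm cyclic}(t_1-t_2)\;\tau[g\,e_{t_1}e_{t_2}]\;\tau[g\,e_{t_3}]=0 .
\]
\end{lemma}

\begin{prop}\label{prop:sufficient}
If $\alpha$ is noble, then $Z$ satisfies \eqref{eq:bilinear} and $u=Z_1Z_{-1}/Z_0^2$. In particular $R=\infty$.
\end{prop}
\begin{proof}
Take $t$ close to $1$ with ${\rm Im}\,t>0$. We apply Lemma \ref{lem:hm} with $g=xG_{Qt}$ and $(t_1,t_2,t_3)=(t,Qt,0)$. Here $e_0=Q^{-1}$, and
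\[
g\,e_{Qt}=x\,G_t,\qquad g\,e_t\,e_{Qt}=x\,G_{t/Q},\qquad g\,e_t=x\,G_t\,\Pi(\,\cdot\,,t).
\]
Let $t\to1$. By Lemma \ref{lem:jump} and \eqref{eq:chi}, the six factors have the limits
\begin{align*}
\tau[ge_te_{Qt}]&\to Z_{-2},&\tau[ge_{Qt}e_0]&\to Z_{-1},&\tau[ge_0e_t]&\to Y_{-1},\\
\tau[ge_0]&\to Z_2,&\tau[ge_t]&\to Y_0,&\tau[ge_{Qt}]&\to Z_0 .
\end{align*}
Therefore
\[
(1-Q)\,Z_{-2}Z_2+Q\,Z_{-1}Y_0-Y_{-1}Z_0=0 .
\]
Eliminating $Y_0$ and $Y_{-1}$ by \eqref{eq:jump} gives
\[
x\,Z_{-2}Z_2+Z_{-1}(Z_0-Z_1)-(Z_{-1}-Z_0)\,Z_0=0,
\]
which is \eqref{eq:bilinear}. Since $Z(0)=1$, the function $Z_1Z_{-1}/Z_0^2$ is a solution of \eqref{eq:u} that is holomorphic at the origin. It equals $u$ by Lemma \ref{lem:conv}.
\end{proof}

The point $x=\infty$ is an essential singularity of $u$. Otherwise $u$ would be rational, of some degree $j$ at infinity, and \eqref{eq:u} would give $\deg(u-1)=4j+1$. This is impossible, because $\deg(u-1)$ equals $j$ if $j>0$, equals $0$ if $j<0$, and is at most $0$ if $j=0$. This completes the proof of Theorem \ref{main}(iii). Part (iv) is contained in the following result.

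\begin{corollary}
Let $\alpha=\kappa$. Then there is an infinite sequence of numbers $\rho_j>0$, with $\sum\rho_j<\infty$, such that
\[
u(x)=\prod_{j}\frac{(1-Q\rho_jx)(1-Q^{-1}\rho_jx)}{(1-\rho_jx)^2}.
\]
\end{corollary}
\begin{proof}
Here $c=1$ and $m=0$, so $\Gamma=\R_{>0}$, $\chi(y)=y^\kappa$ on $\Gamma$, and $\chi(-1)=e^{i\pi\kappa}$. Put $y=e^s$ and $v(s)=e^{\kappa s}/(1+e^s)$. After symmetrising the kernel, \eqref{eq:Z} becomes the Fredholm series of $\det(1-x\rho)$ on $L^2(\R)$, where
\[
\rho(s,s')=\frac{\sqrt{v(s)\,v(s')}}{4\pi\sin\bigl(\pi\kappa+\frac i2(s-s')\bigr)}
=\frac{\sqrt{v(s)\,v(s')}}{2\pi}\int_\R v(2\pi\eta)\,e^{i\eta(s-s')}\,d\eta .
\]
The second equality is Euler's beta integral. Thus $\rho=SS^*$, where $S$ has the kernel $\sqrt{v(s)\,v(2\pi\eta)/2\pi}\;e^{is\eta}$. The operator $S$ is Hilbert--Schmidt and $S^*$ is injective. So $\rho$ is positive, of trace class and of infinite rank, and $Z(x)=\prod_j(1-\rho_jx)$.
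\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have determined the maximal domain of the quicksilver solution for every $q$ on the unit circle other than roots of unity. It is $|\xi|>1$ in general, and the whole punctured plane when $q^3$ has a noble rotation number. The quality of rational approximation to $\alpha$ plays no part in the proof. Noble numbers arise because continuation beyond the unit circle requires a slope $\sigma\in\Z+\alpha\Z$ with $\sigma+\sigma^{-1}=3$.

The results concern $|q|=1$ only, and do not alter the local theory for $|q|>1$ in \cite{joshi,jll,jod}. We have not determined the growth of the solution near its natural boundary, nor the location of its poles for $\alpha$ not congruent to $\pm\kappa$ modulo $1$. The construction of the first integral uses little more than a polynomial Lax pair. It would be interesting to know which quadratic irrationals, if any, take the place of the noble numbers for other $q$-Painlev\'e equations.

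\appendix
\section{Proofs of Results in \S\ref{sec:vanishing}}\label{app:vanishing}

\subsection{Proof of Lemma \ref{lem:mean}}
\begin{proof}
Fix a point $x_*$ with $0<|x_*|<R$, and let $\nu_n=\ord u_n$ be the order of $u(Q^nx)$ at $x=x_*$. The points $Q^nx_*$ are distinct and lie on a circle, so only finitely many $\nu_n$ are non-zero. We show that $\sum_n\nu_n=0$. Equation \eqref{eq:u} gives
\begin{equation}\label{eq:orders}
\nu_{n+1}+2\nu_n+\nu_{n-1}=\ord(u_n-1).
\end{equation}
Call $n$ regular if $\nu_n=0$ and $\nu_{n\pm1}\ge0$. All sufficiently negative $n$ are regular. Let $n$ be regular, and relabel so that $n=0$.

If $\nu_1=0$, then $\nu_2\ge0$ by \eqref{eq:orders}, so $1$ is regular.

If $\nu_1=\nu>0$, then \eqref{eq:orders} gives in turn $\ord(u_0-1)\ge\nu$, $\nu_2=-2\nu$ and $\nu_3=\nu$. Combining the equations \eqref{eq:u} for $n=1,2,3$, we find
\[
u_0\,u_4=\frac{(1-u_1)(1-u_3)}{(1-1/u_2)^2}.
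\]
Hence $\ord(u_4-1)\ge\nu$. It follows that $\nu_4=0$ and, by \eqref{eq:orders}, that $\nu_5\ge0$. So $4$ is regular.

The non-zero orders therefore occur in blocks $(\nu,-2\nu,\nu)$. Every circle about the origin thus carries as many zeros of $u$ as poles, counted with multiplicity. Jensen's formula and $u(0)=1$ complete the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:boundary}}
\begin{proof}
Suppose that $u$ extends meromorphically to a disc $U$ centred at $x_*$, where $|x_*|=R$. Choose $n\ge1$ with $Q^nx_*\in U$. Then $u_0$ and $u_n$ both extend to a smaller disc $U'$ centred at $x_*$.

Iteration of \eqref{eq:u} gives polynomials $F$ and $G$ such that
\[
u_n=\frac{F(x,u_0,u_1)}{G(x,u_0,u_1)}\quad\text{in }|x|<R .
\]
The denominator does not vanish identically, because no $u_j$ does. The derivatives $\delta_j=\partial\log u_j/\partial\log u_1$, evaluated on our solution, satisfy \eqref{eq:lin} with $\delta_0=0$ and $\delta_1=1$. Since $\vartheta$ has a simple pole at the origin, $\delta_n$ has order $1-n$ there, and so $\delta_n\not\equiv0$. Consequently the polynomial
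\[
v\mapsto F(x,u_0,v)-u_n\,G(x,u_0,v)
\]
has a non-zero derivative at its root $v=u_1$. In particular it is not the zero polynomial.

Its coefficients are meromorphic in $U'$, so $u_1$ is algebraic over the field of meromorphic functions on $U'$. Outside a discrete subset of $U'$, the minimal polynomial of $u_1$ has holomorphic coefficients and simple roots. Hence there is a disc $U''\subset U'$, centred on the circle $|x|=R$, to which $u_1$ extends as well as $u_0$.

Equation \eqref{eq:u} now extends every $u_j$, $j\ge2$, meromorphically to $U''$. That is, $u$ extends to each disc $Q^jU''$. These discs cover the circle. The intersection of any two is convex and, if non-empty, meets $|x|<R$, so the extensions agree. This contradicts the definition of $R$.
\end{proof}

\section{Proofs of Results in \S\S\ref{sec:integral} and \ref{sec:upto}}\label{app:integral}

\subsection{Proof of Lemma \ref{lem:h}}
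\begin{proof}
Fix $\bp\in(\C^*)^3$. By Lemma \ref{lem:lax} and Jensen's formula,
\[
L(\zeta)\ge L_{\min}(\zeta):=\tfrac12\langle\log|\det A|\rangle=\tfrac12\bigl(X+2\zeta+\zeta^+\bigr).
\]
So $L$ is finite, convex and piecewise affine.

We find its behaviour at both ends from Theorem \ref{thm:ajs}(a), after putting $z=e^\zeta y$ with $|y|=1$. As $\zeta\to-\infty$, the matrix $A$ tends to the projection $\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$, so $L\to0$. As $\zeta\to+\infty$, with $D=\diag(e^{\zeta/2},1)$,
\[
e^{-3\zeta/2}\,D^{-1}AD\to\begin{pmatrix}0&Qxb\,y^2\\-y/b&0\end{pmatrix}.
\]
The product of two consecutive limit matrices is diagonal, with both diagonal entries of modulus $|x|$. Hence $L-\frac32\zeta\to\frac12X$.

All slopes of $L$ thus lie in $[0,\frac32]$. Consider an open interval on which $L$ is affine. If $L=L_{\min}$ throughout, the slope is $1$ or $\frac32$. Otherwise $A$ is dominated at some point of the interval, by Theorem \ref{thm:ajs}(c), and the slope is an integer. So the only possible slopes are $0$, $1$ and $\frac32$. Together with the two limits, this proves \eqref{eq:L} with
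\[
h=\min_\zeta\,\bigl(L(\zeta)-\zeta\bigr).
\]
The bounds $L\ge\max\{0,\frac12(X+3\zeta)\}$ and $L\ge L_{\min}$ give $h\ge X/3$ and $h\ge X/2$ respectively. Setting $\zeta=-X/3$ in \eqref{eq:L} gives $h=L(-X/3;\bp)+X/3$, so $h$ is continuous.

(1) If $b\ne1$, then $B(z;\bp)$ is invertible for $z\ne0$. By \eqref{eq:lax}, the matrices $A(\,\cdot\,;\bp)$ and $A(\,\cdot\,;T\bp)$ have the same exponent on every circle.

(2) If $\zeta<-h$, then $\zeta<-X/2$ and $\zeta<-X/3$, so $L=0>L_{\min}$. Theorem \ref{thm:ajs}(c) applies.

(3) If $\bp\in\Omega$, the interval $-h<\zeta<2h-X$ is non-empty and $2h-X>0$. On this interval $L=\zeta+h$, and
\[
L-L_{\min}=\tfrac12\bigl(2h-X-\zeta^+\bigr)>0 .
\]
So $A$ is dominated there. For a fixed $\zeta$ in the interval, $h=L(\zeta;\,\cdot\,)-\zeta$ near $\bp$, and this is pluriharmonic by \eqref{eq:multiplier}.

(4) Let $x\to x_*\ne0$. According as $|a|=|b|$ tends to $\infty$ or to $0$, Equation \eqref{eq:A} gives
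\[
\frac{A}{ab}\to-Qx_*z\begin{pmatrix}1&0\\0&0\end{pmatrix}
\qquad\text{or}\qquad
ab\,A\to z\begin{pmatrix}0&1\\0&1\end{pmatrix},
\]
locally uniformly in $z$. Both limits have finite exponent on $|z|=1$. By Theorem \ref{thm:ajs}(a), $L(0;\bp)=\max\{0,h,X/2\}$ tends to $+\infty$, and hence so does $h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:critical}}
\begin{proof}
At $x=0$ the two rows of $A$ are equal. The matrix maps $\C^2$ into the line spanned by $(1,1)^T$, and acts on this line as multiplication by $1-\eta z$, where
\[
\eta=\frac1b+\gamma=1-\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr).
\]
So $A$ is dominated on $|z|=2$ at $\bp_0=(0,1,1)$. It follows that
\[
\tilde h(\bp)=L(\log2;\bp)-\log2
\]
is pluriharmonic near $\bp_0$, with $\tilde h(0,a,b)=\log|\eta|$. In particular $\tilde h(\bp_0)=0$, and the Hessian of $\tilde h$ in $(a,b)$ equals $-\frac14$ at $\bp_0$. If $\bp$ is close to $\bp_0$ and $x\ne0$, then $L(\log2;\bp)$ is close to $\log 2$ and $X$ is large and negative. By \eqref{eq:L}, we then have $h=\tilde h$ and $\bp\in\Omega$.

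Since $\bP(0)=\bp_0$, we conclude that $\bP(x)\in\Omega$ and $\Delta(\bP(x))\ne0$ for small $x\ne0$. The function $\tilde h\circ\bP$ is harmonic in a disc about the origin and invariant under $x\mapsto Qx$. It is therefore constant, and equal to $\tilde h(\bp_0)=0$.

Finally, let $\beta(x)$ and $\beta'(x)$ be the values of $a\,\partial_a\tilde h$ and $b\,\partial_b\tilde h$ at $\bP(x)$. Both are holomorphic at $x=0$. We differentiate the identity $h(x,a,b)=h(Qx,b,b')$ at $\bP(x)$, using
\[
\frac{\partial\log b'}{\partial\log a}=-1,\qquad\frac{\partial\log b'}{\partial\log b}=\frac b{b-1}-2 .
\]
This gives $\beta(x)=-\beta'(Qx)$ and $\beta'(x)=\beta(Qx)+\vartheta(Qx)\,\beta'(Qx)$. Hence
\[
\beta'(x)+\beta'(Q^2x)=\vartheta(Qx)\,\beta'(Qx).
\]
If $\beta'$ had finite order $j$ at the origin, the left side would have order at least $j$ and the right side order $j-1$. So $\beta'\equiv0$, and then $\beta\equiv0$.
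\end{proof}

\section{Proofs of Results in \S\ref{sec:beyond}}\label{app:beyond}

\subsection{Proof of Lemma \ref{lem:slope}}
\begin{proof}
Fix $X$, and write $M(z)=M(z,X)$. For $z\ne0$, let $\Lambda(z)$ be the Lyapunov exponent of $x\mapsto B(z,x)$ on the circle $|x|=e^X$. On the curve $\bP$ we have $\gamma=Qx\,u_1u_2$, so Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:detB}
\langle\log|\det B(z,\,\cdot\,)|\rangle=\zeta+X .
\end{equation}

The function $\Lambda$ is continuous by Theorem \ref{thm:ajs}(a). It is subharmonic, being the decreasing limit along $n=2^j$ of the subharmonic functions in its definition. For $z\ne0,1$ the matrix $A(z,x)$ is invertible, so $\Lambda(Qz)=\Lambda(z)$ by \eqref{eq:laxW}. Hence $\Lambda$ is a convex function of $\zeta$ alone. It is bounded above as $\zeta\to-\infty$. Conjugating $B$ by $\diag(e^{\zeta/2},1)$ shows that $\Lambda\le\frac12\zeta+O(1)$ as $\zeta\to+\infty$. Therefore
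\begin{equation}\label{eq:slopes}
\text{all slopes of $\Lambda$ lie in }[0,\tfrac12].
\end{equation}

Now consider an open interval of $\zeta$ on which $A$ is dominated. There $B$ has the invariant line $E$, so by \eqref{eq:detB} its two exponents are $M$ and $\zeta+X-M$. Thus
\begin{equation}\label{eq:Lambda}
\Lambda=\max\{M,\ \zeta+X-M\}.
\end{equation}
The function $M$ is harmonic in $z$, by \eqref{eq:multiplier} applied to a section of $E$ over the product of a small disc in $z$ and a thin annulus in $x$. The matrix $A(z,x)$ maps $E(z,x)$ isomorphically onto $E(Qz,x)$. Restricting \eqref{eq:laxW} to $E$, taking logarithms of norms and averaging over $x$, we get $M(Qz)=M(z)$. So $M$ is an affine function of $\zeta$ on the interval.

\emph{The interval $\zeta<-h$.} As $z\to0$, the line $E(z,x)$ tends to the line spanned by $(1,1)^T$, and this vector is fixed by $B(0,x)$. Hence $M\to0$, and so $M\equiv0$ on the interval. By \eqref{eq:Lambda}, $\Lambda=\max\{0,\zeta+X\}$ there. In view of \eqref{eq:slopes}, this forces
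\[
h\ge X,\qquad\text{and}\qquad\Lambda=0\ \text{ for }\zeta\le-h .
\]

\emph{The interval $-h<\zeta<2h-X$.} Since $h\ge X>0$, the points $\bP(x)$ lie in $\Omega$. So $A$ is dominated on this interval, which contains $\zeta=0$. At $z=1$, the vector $\mathbf n(x)=(1,u(x))^T$ satisfies
\[
A(1,x)\,\mathbf n(x)=0,\qquad B(1,x)\,\mathbf n(x)=\frac{\mathbf n(Qx)}{u(Qx)}.
\]
The first equation shows that $\mathbf n(x)$ is transverse to $E(1,x)$. The second, with Lemma \ref{lem:mean}, shows that $B$ has exponent zero on the line spanned by $\mathbf n$. Hence $M(1)=X$ by \eqref{eq:detB}. So $M=\sigma\zeta+X$ for some real $\sigma$, and
\[
\Lambda=\max\{\sigma\zeta+X,\ (1-\sigma)\,\zeta\}.
\]
The first term is the larger near $\zeta=0$, so $0\le\sigma\le\frac12$ by \eqref{eq:slopes}. The second term cannot exceed the first anywhere on the interval. For $\sigma=\frac12$ this is clear, and for $\sigma<\frac12$ it would contradict \eqref{eq:slopes}.

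Continuity of $\Lambda$ at $\zeta=-h$ now gives $\sigma h=X$, so $\sigma>0$ and $h=X/\sigma$. Letting $\zeta\to2h-X$ in the inequality $\sigma\zeta+X\ge(1-\sigma)\zeta$, we obtain
\[
1\ge(1-2\sigma)\Bigl(\frac2\sigma-1\Bigr)=2\Bigl(\sigma+\frac1\sigma\Bigr)-5,
\]
that is, $\sigma+\sigma^{-1}\le3$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:winding}}
\begin{proof}
Put $x=e^{2\pi is}$, where $s$ ranges over the horizontal strip that covers $W$. Since $h(X)\ge X>X_1$, the line $E(z,x)$ is defined and holomorphic for $|\zeta|<X_1$ and all $s$ in the strip. Choose a nowhere vanishing holomorphic section $f(z,s)$ of $E$ on this product. Define nowhere vanishing holomorphic functions $g$, $\lambda$ and $\mu$ by
\begin{align*}
f(z,s+1)&=g(z,s)\,f(z,s),\\
A(z,x)\,f(z,s)&=\lambda(z,s)\,f(Qz,s),\\
B(z,x)\,f(z,s)&=\mu(z,s)\,f(z,s+\alpha).
\end{align*}
The periodicity of $A$ in $s$ and the relation \eqref{eq:laxW} give respectively
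\begin{equation}\label{eq:cocycle}
\frac{\lambda(z,s+1)}{\lambda(z,s)}=\frac{g(z,s)}{g(Qz,s)},\qquad
\frac{\lambda(z,s+\alpha)}{\lambda(z,s)}=\frac{\mu(Qz,s)}{\mu(z,s)}.
\end{equation}

Each of the three functions is an integer power of $z$ times the exponential of a holomorphic function. Let the powers for $g$ and $\mu$ be $z^{-c}$ and $z^m$. Write $\lambda=z^l\exp(2\pi i\,\varphi(z,s))$, and let $\ell(s)$ be the constant term of the Laurent series of $\varphi$ in $z$. Taking logarithms in \eqref{eq:cocycle}, and then constant terms, we find
\[
\ell(s+1)-\ell(s)\in c\alpha+\Z,\qquad\ell(s+\alpha)-\ell(s)\in m\alpha+\Z .
\]
Both differences are constant by continuity. So $\ell'$ has the periods $1$ and $\alpha$, and is a constant $k$. It follows that $k\in c\alpha+\Z$ and $k\alpha\in m\alpha+\Z$. In particular $k$ is real. By \eqref{eq:L} and \eqref{eq:multiplier},
\[
h(X)=L(0;\bP(x))={\rm Re}\,\bigl(2\pi i\,\ell(s)\bigr)=kX+k_0 .
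\]

It remains to compute $\sigma$. We have
\begin{equation}\label{eq:BE}
\log\bigl\|B(z,x)|_{E(z,x)}\bigr\|=\log|\mu(z,s)|+\log\|f(z,s+\alpha)\|-\log\|f(z,s)\| .
\end{equation}
Fix $\zeta$ with $0<\zeta<X_1$. For a function $F(z,s)$, let $[F](s)$ be its mean over $|z|=e^\zeta$ minus its mean over $|z|=1$. Then $[\log|\mu|]=m\zeta$ and $[\log|g|]=-c\zeta$. The second identity shows that $[\log\|f\|](s)+c\zeta\,{\rm Re}\,s$ has period $1$. Apply $[\,\cdot\,]$ to \eqref{eq:BE} and integrate over $0\le{\rm Re}\,s\le1$ at fixed $X$. The periodic part cancels, and Lemma \ref{lem:slope} gives $\sigma\zeta=m\zeta-c\alpha\zeta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:jump}}
\begin{proof}
The function $t\mapsto\tau[xG_t/\chi(t)]$ is holomorphic in each sector of $\C^*\setminus\Gamma$. The substitutions $y\mapsto ry$, for $r>0$, and $y\mapsto\omega y$ preserve $\Gamma$, $K$ and $dy/y$, and they multiply $\chi$ by $r^\kappa$ and $\omega^m$ respectively. Making them in all the variables of \eqref{eq:tau} shows that this function is unchanged by $t\mapsto rt$ and $t\mapsto\omega t$. It is therefore constant, and equal to its value $Z(x)$ at $t=-1$. This is the first assertion.

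By \eqref{eq:chi}, the limits of $\tau[xG_t]$ as $t\to1$ from above and from below are $Z(x)$ and $Z(Qx)$. We compare their coefficients of $x^N$, using \eqref{eq:cauchy}. Near $y=1$, continue $\chi|_\Gamma$ as the principal branch of $y^\kappa$. Let $\Gamma^-$ and $\Gamma^+$ be obtained from $\Gamma$ by small indentations passing below and above $y=1$. No pole of $\Pi$ is crossed in making them, since $Q^{\pm1}\notin\Gamma$. The two limits are given by the integrals with $t=1$ over $(\Gamma^-)^N$ and $(\Gamma^+)^N$ respectively.

Now $\Gamma^-$ is the sum of $\Gamma^+$ and a small positively oriented circle about $1$. Integrating one variable over this circle produces the factor $2\pi i\,\epsilon\,x$, and multiplies the weight of every other variable $y$ by $\Pi(y,1)$. This removes the pole of that weight at $y=1$. So the terms with two or more variables on the circle vanish, and in the $N$ terms with exactly one, the other contours may be returned to $\Gamma$. Summing over $N$ gives $Z(x)-Z(Qx)=2\pi i\,\epsilon\,x\,Y(x)$, which is \eqref{eq:jump}.
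\end{proof}

\subsection{Proof of Lemma \ref{lem:hm}}
\begin{proof}
The functions $e_t$ are bounded and continuous on $\Gamma$. By truncation, Riemann sums and Hadamard's inequality, it suffices to prove the identity when $g\,dy/y$ is replaced by finitely many point masses $g_j$ at points $y_j\in\Gamma$. Then $\tau[g]=\det\mathsf M$, where
\[
\mathsf M_{jl}=\delta_{jl}+\frac{v_j}{y_j-Qy_l},\qquad v_j=(1-Q)\,g_j\,y_j .
\]
The identity is polynomial in the $g_j$, so we may assume that $\mathsf M$ is invertible.

Up to a diagonal similarity, multiplying $g$ by $e_t$ multiplies the $(j,l)$ entry of $\mathsf M-I$ by $(y_j-t)/(Qy_l-t)$. Let $\mathbf v$ be the column with entries $v_j$, let $\mathbf r_t$ be the row with entries $1/(Qy_l-t)$, and let $\mathsf D=\diag(y_j)$. Partial fractions in $Qy_l$ give
\begin{align*}
\tau[g\,e_t]&=\det\bigl(\mathsf M+\mathbf v\,\mathbf r_t\bigr),\\
\tau[g\,e_t\,e_{t'}]&=\det\Bigl(\mathsf M+\frac{(\mathsf D-t')\,\mathbf v\,\mathbf r_t-(\mathsf D-t)\,\mathbf v\,\mathbf r_{t'}}{t-t'}\Bigr).
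\end{align*}
Put $\phi(t)=1+\mathbf r_t\mathsf M^{-1}\mathbf v$ and $\psi(t)=t+\mathbf r_t\mathsf M^{-1}\mathsf D\mathbf v$. The formula for the determinant of a finite rank perturbation yields $\tau[ge_t]=\tau[g]\,\phi(t)$ and
\[
\frac{\tau[g\,e_t\,e_{t'}]}{\tau[g]}
=\frac{-1}{(t-t')^2}\begin{vmatrix}\psi(t)-t'\phi(t)&\psi(t)-t\,\phi(t)\\ \psi(t')-t'\phi(t')&\psi(t')-t\,\phi(t')\end{vmatrix}
=\frac{\psi(t)\phi(t')-\psi(t')\phi(t)}{t-t'}.
\]
The cyclic sum is thus $\tau[g]^2$ times the determinant with rows $(\psi(t_j),\phi(t_j),\phi(t_j))$, $j=1,2,3$, which is zero.
\end{proof}

\end{document}
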